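# The Unraveling of Finite Peer Prediction and the Random Appeals Rule for Accurate Feedback on Online Platforms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peer-prediction mechanisms reward unverifiable evaluations by comparing them with one another, and the cost of effort is usually handled by scaling up the rewards. We show that this approach can fail completely when agents choose which attributes of a product to examine. In one Gaussian environment with arbitrarily small attention costs, no agent acquires any information in any equilibrium of any finite mechanism with finite-variance payments. This holds for any number of agents and tasks, for mixed and asymmetric strategies, and for a platform that knows the environment.

The obstruction disappears if the mechanism need only stop with probability one. We propose the *Random Appeals Rule* (RAR), which asks each agent for one answer and needs no prior, no similar tasks and no verification. Under arbitrary side information and cheap signals, and bounded effort costs and biases, RAR has an exact equilibrium whose tally is essentially as accurate as a tally of honest reports. Its expected cost is optimal up to a constant factor, both with and without limited liability. The same construction implements any adaptive statistical procedure when agents choose their own tasks.

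## 1. Introduction

Online platforms depend on feedback that they cannot check. They ask questions such as:

1. Was the apartment clean? (Yes/No)
2. Was the repair done properly? (Yes/No)
3. Is this translation accurate? (Yes/No)

Peer prediction, introduced by Miller et al. (2005), pays for such answers by comparing them with the answers of other agents. The Square Root Agreement Rule (SRA) of Kamble et al. (2015) is designed for platforms. It needs no prior and only one evaluation per agent, and its rewards can be scaled to cover the cost of making an observation.

In that theory an agent decides whether to observe and what to report. In practice she also decides *what to look at*. A guest can inspect the floor, the linen or the back of the oven, and some checks are cheaper than others. The platform wants an assessment of all of them. We ask whether any mechanism can obtain one without verification.

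**Our contribution.** We first show that no finite mechanism can. We consider a continuum of Gaussian attributes whose attention costs are distinct and arbitrarily small. In every equilibrium with finite-variance payments, nobody examines anything (Theorem 1). For simultaneous mechanisms and finitely many attributes, we bound the number of attributes that receive any attention (Theorem 2). Even with two attributes, reviewers who all make the same single measurement must ignore one of them.

We then give a mechanism that succeeds in this environment and in a very broad class of others. Under RAR, the frequency vector of $t$ equilibrium reports has mean squared error at most
$$\frac{\sigma^2+2c/K}{t}.$$
Here $\sigma^2/t$ is the error of $t$ honest reports, $c$ bounds the cost of honesty, and $K$ is the scale of the rewards (Theorem 3). Mean squared error $\varepsilon^2$ costs $O(c/\varepsilon^2)$, or $O(c/\varepsilon^3)$ if payments must be nonnegative. Both rates are optimal, even for a platform that can base payments on the ground truth (Theorem 4).

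Finally, Kamble et al. ask how incentives trade off against accuracy when sampling is dynamic and agents select their tasks. If payments may be negative, there is no tradeoff. For any adaptive procedure, the platform can come arbitrarily close to the total cost of hiring honest evaluators at wage $c$ (Theorem 5).

**Structure of RAR.** Agents report in sequence within a jury, and each is rewarded for choosing an answer whose running share is too low. "Too low" is judged by a larger jury, convened at random, which is itself subject to appeal. Every play ends, but no jury knows that it is the last. RAR guarantees an accurate aggregate in one equilibrium. It does not make each report truthful, and it has other equilibria.

**Organization of the paper.** Section 2 discusses related work and Section 3 gives the model. Section 4 presents the impossibility theorem and Section 5 presents RAR. Section 6 treats costs and task choice, and Section 7 concludes. All proofs are in the Appendix.

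## 2. Related literature

Table 1 compares RAR with existing mechanisms. A mechanism is *minimal* if it asks only for answers, and *detail-free* if it does not use the prior.

| Mechanism | Minimal and detail-free | Single task | Informative equilibrium in the setting of Theorem 1 |
|---|---|---|---|
| **RAR** | Yes | Yes | Yes |
| Miller et al. (2005) | No | Yes | No |
| Robust Bayesian Truth Serum (Witkowski and Parkes 2012) | No | Yes | No |
| SRA; Dasgupta and Ghosh (2013); Kong (2020) | Yes | No | No |
| Peer Truth Serum with a finite horizon (Faltings et al. 2017) | Yes | Yes | No |

*Table 1. Properties of peer-prediction mechanisms.*

### 2.1 Limits of peer prediction

1. **Cheap signals.** Gao et al. (2019) show that coordinating on a cheap signal can pay more than honest evaluation. That is a problem of selecting among equilibria. In our environment there is no informative equilibrium to select. Yu and Zhang (2026) restore incentives by letting the principal sample the cheap signals, whereas our platform observes only messages.

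2. **Rich signals.** Frongillo et al. (2025) study standard mechanisms when real-valued signals are turned into binary reports, and show how reporting thresholds drift under best responses. Our argument concerns a related drift in the direction of attention, and it covers every finite mechanism.

3. **Task complexity.** Kong (2026) and Aznag et al. (2026) prove limits on mutual-information rewards with finitely many tasks. They concern dominant truthfulness with given signals. Theorem 1 rules out the much weaker goal of obtaining any information in some equilibrium.

4. **Contracts.** Azrieli (2022) characterizes the profiles of information structures that peer monitoring can implement. Distortion of effort across activities is the theme of Holmström and Milgrom (1991). Our attention cost is a weighted Fisher information cost, of the kind studied by Hébert and Woodford (2021).

### 2.2 Antecedents of RAR

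1. **Accurate polls.** Aiming for an accurate tally instead of truthful reports is due to Jurca and Faltings (2008), for binary answers. Faltings et al. (2017) treat more answers under a self-prediction condition on beliefs. Our reference payment is a rescaled additive relative of their Peer Truth Serum. Our error bound is finite-sample and needs no such condition.

2. **Markets.** Paying for the improvement of a public estimate comes from Hanson (2003) and Abernethy and Frongillo (2011). Srinivasan et al. (2023) use random termination and a better-informed reference agent to resolve a market without ground truth. Their agents report probabilities, and their signals are free and conditionally independent.

3. **Appeals and debiasing.** Appeals to growing juries are used in Kleros (Lesaege et al. 2019). Our settlement is the randomized telescoping sum of McLeish (2011) and Rhee and Glynn (2015). The error bound adapts the greedy approximation argument of Jones (1992).

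## 3. Model

**Operational details.** There is a finite set $\mathcal N$ of entities, a finite set $\mathcal Y$ of answers, and a countable pool of risk-neutral agents. Each agent takes part at most once. We write $e_y$ for the unit vector of answer $y$, and $\|\cdot\|$ for the Euclidean norm.

**Statistical assumptions.** A random state $\omega$ determines a distribution $\theta^i$ on $\mathcal Y$ for each entity $i$. The platform wants to learn $\theta=(\theta^i)$. The state may also contain any shared information, such as brands, past ratings or the output of a language model.

Agent $j$ has a private random element $X_j$, which contains her tastes, noise and randomization. The $X_j$ are independent given $\omega$, but need not be identically distributed. Her honest evaluation $Y_j^i$ is a function of $(\omega,X_j)$, and its law given $\omega$ is $\theta^i$.

**Agents' strategies.** A *plan* says what an agent investigates and what she reports. Formally, it consists of a report and a disutility $\gamma\ge0$, both measurable functions of $(\omega,X_j)$. The disutility includes effort and any reluctance to give that report. Each agent has a set of feasible plans, and a strategy selects a plan as a function of what the mechanism shows her. Our positive results use two assumptions.

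**Assumption 1 (Honesty is affordable).** For each entity $i$ offered to agent $j$, some feasible plan reports $Y_j^i$ about $i$ and has $\gamma\le c$.

**Assumption 2 (Best plans exist).** Suppose the set of reports is finite. For every bounded probability density $\nu(\omega)$ relative to the prior and every bounded reward $u(r,\omega)$, some feasible plan maximizes $\mathrm E[\nu(\omega)(u(r,\omega)-\gamma)]$.

Our negative results concern the following special case.

**Example 1 (The attribute model).** The set $\mathcal B$ of attributes is either $[0,1]$ or $\{1/d,2/d,\dots,1\}$, with the uniform probability measure. The state is Gaussian white noise on $\mathcal N\times\mathcal B$. That is, for $v\in\mathcal H=L^2(\mathcal N\times\mathcal B)$, the variables $\omega(v)$ are jointly Gaussian and centered, with covariances $\langle v,v'\rangle$. The *quality* of entity $i$ is
$$Q_i=\omega(\mathbf 1_{\{i\}\times\mathcal B}).$$
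With $d$ attributes, this is the normalized sum of $d$ independent standard Gaussians.

Attribute $b$ has price $a(b)=c(1+b)/2$, where $c>0$. Let $A$ denote multiplication by $a(b)$. A *measurement* is a weighting $v\in\mathcal H$ supported on the entities assigned to the agent. It returns $\omega(v)$ plus independent standard Gaussian noise, and it costs $\langle v,Av\rangle$. An agent chooses $k$ measurements at once, possibly at random and possibly zero, and then sends any permitted message. The integer $k\ge1$ is arbitrary.

The honest evaluation measures $Q_i$ and reports the sign of the result. Honest answers are then conditionally i.i.d., and the probability of "Yes" is uniform on $[0,1]$. In particular, they satisfy the separation condition of Kamble et al.

**Proposition 1.** *The attribute model satisfies Assumptions 1 and 2.*

**Equilibrium notion.** An agent's payoff is her payment minus her disutility. An *equilibrium* is a Bayes–Nash equilibrium in which expected payoffs are finite.

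**Informational assumptions.** The environment is common knowledge among the agents. As in Kamble et al., they know which entities they evaluate. In Section 4 the platform may also know the environment. In Sections 5 and 6 it knows only $\mathcal N$, $\mathcal Y$ and $c$.

## 4. The unraveling of finite mechanisms

**Definition 1.** A *finite mechanism* is one of the following.

1. A *simultaneous* mechanism. Finitely many agents are each assigned a set of entities and send messages from arbitrary measurable spaces. Payments are measurable functions of the messages and of the platform's private randomization.
2. A *sequential* mechanism. This is a finite game tree, with chance moves and arbitrary information sets, in which each agent moves at most once on any path. At an information set she is assigned entities, measures them and sends a message. Payments are attached to the leaves.

In both cases the platform's randomization is independent of the environment. Messages may include predictions, or descriptions of the measurements made.

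### 4.1 The main ideas

Suppose two agents each make one measurement. The joint law of their signals depends only on $\|v_1\|^2$, $\|v_2\|^2$ and $\langle v_1,v_2\rangle$. Suppose both use $v$, and one moves to $v+th$ with $h\perp v$. Her expected payment changes by $O(t^2)$ under any mechanism, while her cost changes by $2t\langle h,Av\rangle+O(t^2)$. So in equilibrium $v$ must be an eigenvector of $A$, which means that it examines a single attribute. Larger rewards shorten the profitable step but do not remove it.

Asymmetry and randomization can create first-order rewards that oppose this drift. To handle them, we collect into one vector $w_b$ the weights that all agents put on attribute $b$, as functions of their randomization. The first-order conditions take the form
$$a(b)\,w_b=(\Lambda+B)\,w_b .$$
The operator $\Lambda$ records how an agent's reward responds to the variance of her own signals. The operator $B$ records how it responds to their covariance with other signals. Neither depends on $b$.

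Thus *the price of every examined attribute is an eigenvalue of one operator*. With a continuum of attributes, the second-order conditions place $\Lambda$ below the lowest price. Finite variance makes $B$ a Hilbert–Schmidt operator. Such a sum has only countably many eigenvalues above the lowest price.

### 4.2 Main result

**Theorem 1.** *Consider the attribute model with $\mathcal B=[0,1]$ and any $c>0$. Take any finite mechanism and any equilibrium in which payments have finite variance. Then almost surely every measurement made is zero. In particular, the messages are independent of $\omega$.*

The variance condition holds whenever payments are bounded, however large the bound. It is automatic for sequential mechanisms.

### 4.3 Finitely many attributes

An attribute of entity $i$ is *examined* if some agent gives it nonzero weight with positive probability.

**Theorem 2.** *Consider the attribute model with $d$ attributes, a simultaneous mechanism, and an equilibrium with finite-variance payments. Suppose $M$ agents are assigned to entity $i$, and $s$ of its attributes are examined. Then every estimator of $Q_i$ based on the messages has mean squared error at least $1-s/d$. Moreover:*

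1. *If measurements are not randomized, then $s\le Mk$. If also $k=1$ and these agents use the same weights on entity $i$, then $s\le1$.*
2. *If payments are bounded by $\bar\tau$ in absolute value, then for arbitrary mixed strategies*
$$s\le 2+6\sqrt{Mk\,d\,\bar\tau/c}+2\big(M d^2\,\bar\tau^2/c^2\big)^{1/3}.$$

For fixed $M$, $k$ and $\bar\tau/c$, the messages therefore explain a fraction $O(d^{-1/3})$ of the variance of quality. The number of other tasks does not enter either bound.

## 5. The random appeals rule (RAR)

We return to the general model. Until Section 6.2 there is a single entity.

> **Mechanism 1: The random appeals rule.** The parameters are $n\ge1$, $K>0$ and $p\in(0,1)$.
>
> - Privately draw an integer $L\ge0$ with $P(L\ge\ell)=p^\ell$. Convene disjoint juries $\ell=0,\dots,L$, where jury $\ell$ has $2^\ell n$ members.
> - Jurors report answers $r_1,r_2,\dots$ in sequence. Each sees her level $\ell$ and the earlier reports of her own jury only. Let $R_\ell$ be the final frequency vector of jury $\ell$.
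> - For juror $t$, define the running score and the *reference payment* for answer $y$ by
> $$q_t=\frac1t\Big(\bar u+\sum_{t'<t}e_{r_{t'}}\Big),\qquad f_y(z)=Kt\,\langle z-q_t,\;e_y-q_t\rangle,$$
> where $\bar u$ is the uniform distribution on $\mathcal Y$.
> - Pay juror $t$ of jury $\ell$ the amount $c+\mathcal S_\ell f_{r_t}$. Here $\mathcal S_\ell f=0$ if $L=\ell$, and otherwise
> $$\mathcal S_\ell f=\frac{f(R_{\ell+1})}{p}+\sum_{m=\ell+2}^{L}\frac{f(R_m)-f(R_{m-1})}{p^{\,m-\ell}}.$$
>
> The platform's estimate of $\theta$ is $R_0$.

**Example 2 (RAR in action).** Seven of the first nine guests called an apartment clean, so the running score of "Yes" is $0.75$. For the tenth guest, the reference payment is $5K(z_{\rm Yes}-0.75)$ for "Yes" and $15K(0.75-z_{\rm Yes})$ for "No". Suppose she says "No", exactly one appeal is held, and that jury returns 70% "Yes". She then receives $c+0.75K/p$.

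### 5.1 The main ideas behind RAR

Suppose first that the platform could pay $f_{r_t}(\theta)$. Up to terms that the juror cannot affect, this is proportional to the reduction in the squared error of the vote counts. Honest evaluation is always available to her at cost at most $c$. Whatever she prefers to do must therefore be almost as good for the tally. This comparison needs no description of her actual behavior, which is why her side information can be arbitrary.

It follows that $R_m$ converges to $\theta$ geometrically fast in $m$. Averaged over $L$, the settlement telescopes to $\lim_m f(R_m)=f(\theta)$. So in expectation the platform does pay $f_{r_t}(\theta)$.

Each jury may still lean toward cheap attributes. But the bias of any one jury cancels from the telescoping sum, and so it is not passed to the juries below.

### 5.2 Main result

Let $\sigma^2=1-\mathrm E\|\theta\|^2$. The frequency vector of $t$ honest reports has mean squared error exactly $\sigma^2/t$.

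**Theorem 3.** *Under Assumptions 1 and 2, for all $n$, $K$ and $p$, RAR has an equilibrium with the following properties.*

1. *The frequency vector $\hat\theta_t$ of the first $t$ reports of any jury satisfies*
$$\mathrm E\|\hat\theta_t-\theta\|^2\le\frac{\sigma^2+2c/K}{t}.\tag{1}$$
2. *Every juror has nonnegative expected payoff. The expected payment to a convened jury is at most $3c+3K/2$ times its size.*
3. *The mechanism stops almost surely. If $p<1/2$, the expected number of agents is $n/(1-2p)$. If $p>1/2$, every payment has finite variance.*

*Moreover, in any strategy profile where the juries above $\ell$ satisfy (1) and the members of jury $\ell$ best respond, jury $\ell$ satisfies (1).*

The last statement shows that accuracy does not rely on breaking ties in the platform's favor.

In the setting of Theorem 1, every finite mechanism leaves the mean squared error for $\theta$ at no less than its prior value $1/6$. RAR reduces it to at most $(1/3+2c/K)/n$. Taking $p>1/2$ shows that "finite" in Theorem 1 cannot be replaced by "almost surely finite".

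## 6. Incentives versus statistical accuracy

### 6.1 The price of accuracy

The *cost* of a mechanism is the sum of the agents' expected payments. *Nonnegative RAR* pays
$$c+\mathcal S_\ell f_{r_t}-\min_y\mathcal S_\ell f_y.$$

**Theorem 4.** *Let $c>0$ and $0<\varepsilon\le1/8$.*

1. *Take $K=c$, $p=1/4$ and $n=\lceil3/\varepsilon^2\rceil$. Under Assumptions 1 and 2, RAR and nonnegative RAR have equilibria with mean squared error at most $\varepsilon^2$. Their costs are $O(c/\varepsilon^2)$ and $O(c/\varepsilon^3)$ respectively, with absolute constants.*
2. *There is an environment satisfying both assumptions in which the following holds. Take any mechanism that stops almost surely, and any equilibrium with nonnegative expected payoffs and mean squared error at most $\varepsilon^2$. Its cost is at least $c/(64\varepsilon^2)$. If payments are nonnegative, its cost is at least $c/(256\varepsilon^3)$.*

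*Part 2 holds even if the platform knows the environment and learns $\theta$ after announcing its estimate but before paying.*

### 6.2 Adaptive sampling and the choice of tasks

A *procedure* collects $n$ pairs, each consisting of an entity and an answer. After every history $\eta$, it recommends an entity drawn from a distribution $\pi(\cdot\mid\eta)$. It ends with a loss $\mathcal L(\theta,\eta_n)$ that is Lipschitz in $\theta$. Examples are adaptive estimation of many ratings, and the simple regret of selecting the best seller. Let $\mathcal L_{\rm hon}$ be the expected loss when all agents follow the recommendations and evaluate honestly.

**Theorem 5.** *For every procedure and all $K,\delta>0$, there is a minimal, detail-free mechanism in which $n$ agents each freely choose one entity and one answer, and at most $\delta$ further agents are used in expectation. Under Assumptions 1 and 2, it has an equilibrium with nonnegative expected payoffs such that*
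$$\mathrm E\mathcal L\le\mathcal L_{\rm hon}+\frac{nc}{K}\qquad\text{and}\qquad K\,\mathrm E\mathcal L+\mathrm{cost}\le K\mathcal L_{\rm hon}+nc+\delta.$$

If a unit of loss is worth $K$ to the platform, then $K\mathcal L_{\rm hon}+nc$ is its total cost when it hires honest, obedient evaluators at wage $c$.

## 7. Discussion and Conclusion

When agents choose what to examine, comparing finitely many reports does not hold their standard of evaluation in place. Adding tasks, reports or money does not change this conclusion in the setting of Theorem 1. An open-ended possibility of appeal does, and it can require very few additional agents on average.

The results have limits. Theorem 1 concerns exact equilibria and one attention technology, and it does not cover mechanisms with infinitely many information sets. We do not claim that the accurate equilibrium of RAR is payoff-dominant. Rare appeals also make payments risky: we obtain a finite expected population for $p<1/2$ and finite payment variance for $p>1/2$. Whether both can hold together under Assumptions 1 and 2 remains open.

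## Appendix A. Proofs for Sections 3 and 4

We identify $k$ measurements with a linear map $V:\mathcal H\to\mathbb R^k$. The signal is $V\omega+\xi$, where $\xi$ is standard Gaussian, and the cost is $\operatorname{tr}(VAV^*)$. We write $\|\cdot\|_F$ for the Frobenius or Hilbert–Schmidt norm.

**Proof of Proposition 1.** The honest measurement costs at most $c$, which gives Assumption 1.

For Assumption 2, add a constant so that $u\ge0$, and put $Z_r=\nu(\omega)u(r,\omega)$. Let $\phi$ be the standard Gaussian density on $\mathbb R^k$, and let $\mu_r^V(s)=\mathrm E[Z_r\phi(s-V\omega)]$. The best expected reward from $V$ is $\Gamma(V)=\int\max_r\mu_r^V(s)\,ds$, attained by reporting a maximizer. It suffices to show that $\Gamma(V)-\operatorname{tr}(VAV^*)$ has a maximum.

Since $\Gamma$ is bounded and $A\succeq (c/2)I$, a maximizing sequence $V_m$ is bounded. Pass to a subsequence with $V_m\to V$ weakly and $(V_m-V)(V_m-V)^*\to C$. Let $G\sim N(0,C)$ be independent of $\omega$. By convergence of covariances, $V_m\omega$ converges in law to $V\omega+G$, jointly with any finite set of coordinates of $\omega$ in an orthonormal basis.

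Approximate $Z_r$ in $L^1$ by bounded continuous functions of finitely many coordinates. This gives $\mu_r^{V_m}(s)\to\mathrm E\mu_r^V(s-G)$ for each $s$. All these functions are nonnegative with integral $\mathrm EZ_r$, so by Scheffé's lemma they converge in $L^1$. Hence
$$\lim_m\Gamma(V_m)=\int\max_r\mathrm E\mu_r^V(s-G)\,ds\le\Gamma(V).$$
The cost is weakly lower semicontinuous, so $V$ is a maximizer. ∎

**A reduced form.** Fix an equilibrium of a finite mechanism with finite-variance payments. Represent player $j$'s randomization by an independent uniform seed $x_j\in[0,1]$. She measures $V_j(x_j)$, and her message is a function of $x_j$ and her signal. We hold these message rules fixed and vary only the measurements.

Stack all measurements into $V=V(x)$ and all signals into $S$. Given $x$, the vector $S$ is centered Gaussian with covariance $\Sigma=I+VV^*$. We claim that there are square-integrable $U_j=U_j(x,S)$ such that $V_j$ maximizes
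$$\mathrm EU_j-\mathrm E\operatorname{tr}(V_jAV_j^*).\tag{2}$$

For a simultaneous mechanism, take $U_j$ to be the payment averaged over the platform's randomization.

For a sequential mechanism, treat each information set as a player who prepares a message, which is used if that set is reached. Independent seeds and noises may be used, since a path meets at most one information set of each agent.

For every $x$ and every choice of measurements, the law of $S$ is equivalent to Lebesgue measure. So an information set reached with probability zero keeps that property when only measurements change. We may therefore set its measurements to zero and assign it no entities.

For any other information set $j$, let $\chi_j$ indicate that it is reached, and let $\tau$ be its owner's payment. The variable $\chi_j$ does not depend on $j$'s message and is independent of $x_j$. Changing $V_j$ affects the owner's payoff only through
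$$\mathrm E[\chi_j\tau]-\mathrm E\chi_j\cdot\mathrm E\operatorname{tr}(V_jAV_j^*).$$
This gives (2), with $U_j=\chi_j\tau/\mathrm E\chi_j$ averaged over chance moves.

In both cases expected costs are finite, so $\mathrm E\|V\|_F^2<\infty$.

**Lemma 1.** *Let $Z$ be a standard Gaussian vector and let $C$ be symmetric. Put $H_C=\frac12(Z^\top CZ-\operatorname{tr}C)$. Then $\|H_C\|_2=\|C\|_F/\sqrt2$. If $\|C\|_F\le1/2$, the density $\psi_C$ of $N(0,I+C)$ relative to $N(0,I)$ satisfies*
$$\|\psi_C(Z)-1-H_C\|_2\le\|C\|_F^2.$$

**Proof.** Let $\beta=\|C\|_F^2$. Diagonalizing $C$ gives $\mathrm EH_C=0$ and $\mathrm EH_C^2=\beta/2$. For $\beta\le1/4$ it also gives $\mathrm E[\psi_CH_C]=\beta/2$ and
$$\mathrm E\psi_C^2=\det(I-C^2)^{-1/2}\le(1-\beta)^{-1/2}.$$
The squared norm in question is therefore at most $(1-\beta)^{-1/2}-1-\beta/2$. This is at most $\beta^2$ for $\beta\le1/4$. ∎

Fix an entity $i$, and let $J$ be the set of players assigned to it. Let $\mathcal K=\bigoplus_{j\in J}L^2([0,1];\mathbb R^k)$. For an attribute $b$, let $w_b$ list the weights that the $V_j(x_j)$, $j\in J$, put on $(i,b)$. By Fubini's theorem, $w_b\in\mathcal K$ for almost every $b$.

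**Lemma 2.** *There are symmetric $k\times k$ matrices $\Lambda_j(x_j)$, acting by multiplication as $\Lambda$, and an operator $B$ on $\mathcal K$, with the following properties.*

1. *$\|B\|_F^2\le\frac12\sum_{j\in J}\mathrm EU_j^2$.*
2. *$a(b)w_b=\Lambda w_b+Bw_b$ for almost every $b$.*
3. *Suppose $L^2(\{i\}\times\mathcal B)$ contains $m$ orthonormal functions supported on attributes of price at most $\bar a$. Then almost surely*
$$\Lambda_j(x_j)\preceq\Big(\bar a+\frac{4|J|k}{m}\sqrt{\mathrm E[U_j^2\mid x_j]}\Big)I.$$

**Proof.** Let $Z=\Sigma^{-1/2}S$ and $s_j(x)=\sqrt{\mathrm E[U_j^2\mid x]}$. Define the symmetric matrix
$$G_j(x)=\tfrac12\,\Sigma^{-1/2}\,\mathrm E[U_j(ZZ^\top-I)\mid x]\,\Sigma^{-1/2}.$$
For every symmetric $C$, Lemma 1 gives $|\mathrm E[U_jH_C\mid x]|\le s_j\|C\|_F/\sqrt2$. Since $\Sigma\succeq I$, it follows that $\|G_j\|_F\le s_j/\sqrt2$.

Write $G_j^{jl}$ for the $k\times k$ block of $G_j$ belonging to players $j$ and $l$. Define
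$$\Lambda_j(x_j)=\mathrm E[G_j^{jj}\mid x_j],\qquad (Bw)_j(x_j)=\sum_{l\in J\setminus\{j\}}\int_0^1\mathrm E[G_j^{jl}\mid x_j,x_l]\,w_l(x_l)\,dx_l .$$
The Hilbert–Schmidt norm of $B$ is the $L^2$ norm of its kernel. So part 1 follows from Jensen's inequality.

Now take $j\in J$, a unit vector $h\in L^2(\{i\}\times\mathcal B)$, a measurable $\alpha(x_j)\in\mathbb R^k$ with $\|\alpha\|\le1$, and $|t|\le1/5$. Consider the deviation $V_j+t\alpha\langle h,\cdot\rangle$. Let $\bar\alpha$ be $\alpha$ placed in block $j$, with zeros elsewhere. The new covariance $\Sigma'$ satisfies
$$\Sigma'-\Sigma=t\big(\bar\alpha(Vh)^\top+(Vh)\bar\alpha^\top\big)+t^2\bar\alpha\bar\alpha^\top.$$
The map $\Sigma^{-1/2}V$ is a contraction, so $\rho_h:=\|\Sigma^{-1/2}Vh\|\le1$. Hence $C=\Sigma^{-1/2}(\Sigma'-\Sigma)\Sigma^{-1/2}$ satisfies
$$\|C\|_F\le|t|\,\|\alpha\|\,(2\rho_h+|t|)\le1/2.$$

Given $x$, the expectation of $U_j$ changes by $\mathrm E[U_j(\psi_C-1)\mid x]$. By Lemma 1 and the Cauchy–Schwarz inequality, this equals $\operatorname{tr}(G_j(\Sigma'-\Sigma))$ up to an error of at most $s_j\|C\|_F^2$. The bound on $\|\psi_C\|_2$ is uniform in $x$, so the deviation has an integrable payment. The cost changes by
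$$2t\,\alpha^\top V_jAh+t^2\|\alpha\|^2\langle h,Ah\rangle.$$
Since the deviation does not increase (2),
$$0\ge 2t\,\mathrm E\big[\bar\alpha^\top G_jVh-\alpha^\top V_jAh\big]+t^2\,\mathrm E\Big[\alpha^\top\Lambda_j\alpha-\|\alpha\|^2\big(\langle h,Ah\rangle+s_j(2\rho_h+|t|)^2\big)\Big].\tag{3}$$
All terms are integrable because $G_j$, $V$ and $s_j$ are square-integrable.

Let $t\to0$ from both sides. The first expectation in (3) must vanish for every $\alpha$. The seeds are independent, and $V_lh=0$ for $l\notin J$. So, viewing $Vh$ and $VAh$ as elements of $\mathcal K$, we obtain
$$VAh=\Lambda(Vh)+B(Vh).$$
For almost every $x_j$, the $j$th components of both sides are continuous linear functions of $h$, and they agree on a countable dense set. Their representing functions of $b$ thus agree almost everywhere. Fubini's theorem gives part 2.

Next, divide (3) by $t^2$ and let $t\to0$. This gives
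$$\mathrm E[\alpha^\top\Lambda_j\alpha]\le\mathrm E\big[\|\alpha\|^2(\langle h,Ah\rangle+4s_j\rho_h^2)\big].$$
Average this over the $m$ orthonormal functions of part 3. On $L^2(\{i\}\times\mathcal B)$, the contraction $\Sigma^{-1/2}V$ has rank at most $|J|k$, so the sum of the $\rho_h^2$ is at most $|J|k$. Also $\mathrm E[s_j\mid x_j]\le\sqrt{\mathrm E[U_j^2\mid x_j]}$. Taking $\alpha$ to be a rational vector times the indicator of an arbitrary measurable set of seeds gives part 3. ∎

The next lemma is a variant of Schur's eigenvalue inequality.

**Lemma 3.** *Suppose $\Lambda_j(x_j)\preceq\lambda I$ almost surely for all $j\in J$. Let $b_1,\dots,b_m$ be distinct attributes at which $w_b\in\mathcal K$ is nonzero, Lemma 2(2) holds, and $a(b)>\lambda$. Then*
$$\sum_{l=1}^m(a(b_l)-\lambda)^2\le\|B\|_F^2.$$

**Proof.** The vectors $w_{b_l}$ are eigenvectors of $\Lambda+B$ with distinct eigenvalues, so they are linearly independent. Apply Gram–Schmidt to obtain orthonormal vectors $o_1,\dots,o_m$. On their span, $\Lambda+B$ is triangular in this basis, with diagonal entries $a(b_l)$. Hence
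$$a(b_l)=\langle(\Lambda+B)o_l,o_l\rangle\le\lambda+\|Bo_l\|.$$
The claim follows from $\sum_l\|Bo_l\|^2\le\|B\|_F^2$. ∎

**Proof of Theorem 1.** For every $\delta\in(0,1)$, the space $L^2(\{i\}\times[0,\delta])$ is infinite-dimensional. In Lemma 2(3), let $m\to\infty$ and then let $\delta\to0$ along a sequence. This gives $\Lambda_j\preceq(c/2)I$ almost surely.

Discard the null set of attributes at which Lemma 2(2) fails. By Lemma 3, the sum of $(cb/2)^2$ over any finite set of remaining attributes with $w_b\ne0$ is at most $\|B\|_F^2<\infty$. So there are only countably many such attributes, and $w_b=0$ for almost every $b$.

By Fubini's theorem, almost surely every $V_j$ vanishes on entity $i$. This holds for each $i$. The messages sent are then functions of seeds, noise and chance moves alone. ∎

**Proof of Theorem 2.** The unexamined attributes are independent of the messages and the examined attributes taken together. They contribute variance $1-s/d$ to $Q_i$, which proves the first claim.

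By Lemma 2(2), the nonzero vectors $w_b$ are linearly independent. If measurements are not randomized, they lie in the $Mk$-dimensional space of constant functions. Under the further condition in part 1, they are all multiples of $(1,\dots,1)$. This proves part 1.

For part 2, let $\zeta=8Mkd\,\bar\tau/c$ and $m=\lceil\sqrt\zeta\,\rceil$. We may assume that $\bar\tau>0$. If $m>d$, the bound is trivial. Otherwise, apply Lemma 2(3) to the $m$ cheapest attributes. We may then take $\lambda=a(m/d)+4Mk\bar\tau/m$ in Lemma 3, and
$$a(l/d)-\lambda=\frac{c}{2d}(l-l_0),\qquad l_0=m+\frac\zeta m\le2\sqrt\zeta+1.$$
Suppose $s'\ge1$ examined attributes $l/d$ have $l>l_0$. Then
$$\frac{c^2}{4d^2}\cdot\frac{(s'-1)^3}{3}\le\frac{c^2}{4d^2}\sum_{l=0}^{s'-1}l^2\overset{(a)}\le\|B\|_F^2\overset{(b)}\le\frac{M\bar\tau^2}{2}.$$
Here (a) is Lemma 3 and (b) is Lemma 2(1). Hence $s'\le1+(6Md^2\bar\tau^2/c^2)^{1/3}$. Since $s\le l_0+s'$, part 2 follows. ∎

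## Appendix B. Proofs for Sections 5 and 6

Strategies cannot depend on $L$. We may therefore define the reports of all juries, convened or not, on one probability space and independently of $L$.

**Lemma 4.** *Suppose $\sum_{m>\ell}\mathrm E\|R_m-\theta\|<\infty$. Let $f$ be chosen from a finite family of Lipschitz functions according to the reports at level $\ell$. Then, conditional on $L\ge\ell$, the settlement $\mathcal S_\ell f$ is integrable with mean $\mathrm Ef(\theta)$.*

**Proof.** Given $L\ge\ell$, the term with index $m$ is present with probability $p^{m-\ell}$, independently of its value. So the expected sum of the absolute values of the terms is
$$\mathrm E|f(R_{\ell+1})|+\sum_{m\ge\ell+2}\mathrm E|f(R_m)-f(R_{m-1})|<\infty.$$
We may take expectations term by term. The sum telescopes to $\lim_m\mathrm Ef(R_m)=\mathrm Ef(\theta)$. ∎

**Proof of Theorem 3.** *Construction.* In each jury, choose plans recursively in $t$. After a history $\eta$ of positive probability, the posterior on $\omega$ has the bounded density $P(\eta\mid\omega)/P(\eta)$. The juror's private element is independent of $\eta$ given $\omega$. By Assumption 2, she has a plan that maximizes $\mathrm E[f_{r_t}(\theta)-\gamma\mid\eta]$, and we assign it to her. After histories of probability zero, assign the honest plan.

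*Accuracy.* Define
$$D_t=t\theta-\sum_{t'\le t}e_{r_{t'}},\qquad g_t=\langle D_{t-1}+\theta,\;e_{r_t}-\theta\rangle.$$
Expanding $D_t=(D_{t-1}+\theta)-e_{r_t}$ and $D_{t-1}=(D_{t-1}+\theta)-\theta$ gives
$$\|D_t\|^2-\|D_{t-1}\|^2=1-\|\theta\|^2-2g_t.\tag{4}$$
Since $t(\theta-q_t)=D_{t-1}+\theta-\bar u$ and $\langle\bar u,e_{r_t}-\theta\rangle=0$, we also have
$$f_{r_t}(\theta)=Kg_t+Kt\|\theta-q_t\|^2.\tag{5}$$

The last term of (5) does not depend on juror $t$'s plan. Under the honest plan, $e_{r_t}$ has mean $\theta$ given $\omega$ and the history, so $g_t$ has mean zero. That plan has $\gamma\le c$. Optimality therefore gives
$$K\,\mathrm Eg_t\ge K\,\mathrm Eg_t-\mathrm E\gamma\ge-c.\tag{6}$$
Summing (4) yields $\mathrm E\|D_t\|^2\le t(\sigma^2+2c/K)$, which is (1).

*Equilibrium.* By (1), $\mathrm E\|R_m-\theta\|=O(2^{-m/2})$. A deviation in jury $\ell$ does not affect any other jury. So Lemma 4 applies under every deviation. Conditional on being convened, a juror's expected payoff is $c+\mathrm E[f_{r_t}(\theta)-\gamma]$, and her assigned strategy maximizes it.

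The same argument proves the final statement of the theorem. If the higher juries satisfy (1), then Lemma 4 applies, so every best response satisfies (6). Summing (4) then gives (1).

*Payments.* By (5) and (6), a juror's expected payoff is nonnegative. For $t\ge2$,
$$t\,\mathrm E\|\theta-q_t\|^2=\frac{\mathrm E\|D_{t-1}+\theta-\bar u\|^2}{t}\overset{(a)}\le\frac{\mathrm E\|D_{t-1}\|^2}{t-1}+\mathrm E\|\theta-\bar u\|^2\overset{(b)}\le1+\frac{2c}K.\tag{7}$$
Here (a) is the Cauchy–Schwarz inequality, and (b) uses (1) and $\|\theta-\bar u\|\le\|\theta\|$. The final bound also holds for $t=1$.

For a jury of size $n'$, summing (4) gives $\sum_t\mathrm Eg_t\le n'/2$. By (5) and (7), its expected payment is at most
$$n'\big(c+K/2+K+2c\big)=n'(3c+3K/2).$$

Finally, $L$ is almost surely finite, and the expected population is $\sum_\ell p^\ell2^\ell n$. By (1), the term of a given settlement with index $m$ has $L^2$ norm $O((2p)^{-m/2})$. These norms are summable when $p>1/2$. ∎

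**Proof of Theorem 4.** *Upper bounds.* By Theorem 3, RAR has error at most $3/n\le\varepsilon^2$ and cost at most $9cn$.

The term subtracted in nonnegative RAR is integrable and does not depend on the juror's plan. So the same profile is an equilibrium. Since $f_{r_t}(z)-f_y(z)=ct\langle z-q_t,e_{r_t}-e_y\rangle$, juror $t$ of a convened jury $\ell$ has expected payment at most
$$c+\sqrt2\,ct\Big(\mathrm E\|q_t-\theta\|+2\sum_{m>\ell}\mathrm E\|R_m-\theta\|\Big).$$
By (1), (7) and $t\le2^\ell n$, this is $O(c\sqrt t)$. The cost is therefore
$$O\Big(c\sum_\ell4^{-\ell}(2^\ell n)^{3/2}\Big)=O(cn^{3/2}).$$

*Lower bounds.* Let the answers be binary, with $\theta_{\rm Yes}=\frac12\pm2\varepsilon$ equally likely. Each agent may observe her honest evaluation at cost $c$. She has no other information, and may randomize and send any message at no cost. Let $W$ be the number of agents who observe.

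Guess the state nearer to the platform's estimate. A wrong guess implies squared error at least $8\varepsilon^2$, so it has probability at most $1/8$. The laws of the complete play in the two states therefore have total variation distance at least $3/4$. By Pinsker's inequality, their relative entropy exceeds $1$ in each direction.

The log-likelihood ratio of a play is a sum over the observations made. By Wald's identity, each relative entropy equals the mean of $W$ in the corresponding state multiplied by
$$4\varepsilon\log\frac{1+4\varepsilon}{1-4\varepsilon}\le64\varepsilon^2,$$
provided that mean is finite. In either case $\mathrm EW\ge1/(64\varepsilon^2)$. Since expected payoffs are nonnegative, the cost is at least $c\,\mathrm EW$.

Now suppose that every payment $\tau_j$ is nonnegative. Let agent $j$ replace her observation, whenever she would make one, by a fair coin. In either state, this multiplies the probability of each outcome of the observation by at least $1/(1+4\varepsilon)\ge1-4\varepsilon$. She loses at most $4\varepsilon\,\mathrm E\tau_j$ and saves $c\,P(j\text{ observes})$. In equilibrium the saving cannot exceed the loss. Summing over agents gives
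$$\sum_j\mathrm E\tau_j\ge\frac{c\,\mathrm EW}{4\varepsilon}\ge\frac{c}{256\varepsilon^3}.\qquad∎$$

**Proof of Theorem 5.** For a vector $z=(z^i)$ of answer distributions, set $\Psi(z,\eta_n)=\mathcal L(z,\eta_n)$ on complete histories. On shorter histories define
$$\Psi(z,\eta)=\sum_i\pi(i\mid\eta)\sum_yz^i_y\,\Psi\big(z,(\eta,(i,y))\big).$$
These finitely many functions are Lipschitz in $z$ and do not depend on the environment. Also $\mathrm E\Psi(\theta,\emptyset)=\mathcal L_{\rm hon}$.

The $n$ main agents form level $0$. Agent $t$ sees $\eta_{t-1}$ and appends any pair she likes. She is paid $c+\mathcal S_0F_t$, where
$$F_t(z)=K\big(\Psi(z,\eta_{t-1})-\Psi(z,\eta_t)\big).$$
Draw $L$ as in RAR. Each level $1\le\ell\le L$ has one jury of size $2^\ell$ for every entity, and $R_\ell$ lists their frequency vectors. Jurors are paid as in RAR, using the juries for their own entity. Choose $p$ so small that their expected number $|\mathcal N|\sum_{\ell\ge1}(2p)^\ell$, and $3c+3K/2$ times that number, are both at most $\delta$.

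Give the jurors the strategies of Theorem 3. Recursively in $t$, give agent $t$ a plan that maximizes the conditional mean of $F_t(\theta)-\gamma$. By Lemma 4, this is an equilibrium.

By the definition of $\Psi$, the honest plans for the different entities, averaged with weights $\pi(i\mid\eta_{t-1})$, give $F_t(\theta)$ conditional mean zero. Hence $\mathrm E[F_t(\theta)-\gamma]\ge-c$, and each main agent has nonnegative expected payoff. Summing over $t$ gives
$$K(\mathcal L_{\rm hon}-\mathrm E\mathcal L)=\sum_{t=1}^n\mathrm EF_t(\theta)\ge-nc,$$
which is the first inequality. The main agents receive $nc+K(\mathcal L_{\rm hon}-\mathrm E\mathcal L)$ in expectation, and the jurors receive at most $\delta$. This gives the second. ∎
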